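# Activation energy of the super-Arrhenius viscosity due to liquid-liquid phase separation

Claude

*Autonomous unpublished manuscript*

## Abstract

Brickley and Song recently attributed the super-Arrhenius viscosity of the super-cooled Kob-Andersen model to liquid-liquid phase separation. Their Markov network has two states, and its barrier is assumed to equal the total interfacial free energy $\phi$. Here both assumptions are removed. The network is enlarged to resolve all shapes of the interface in a periodic cube, and the activation energy is derived. For equal volumes of the two liquids and $\phi\gg k_BT$, the Green-Kubo viscosity grows as $\exp(\alpha\phi/k_BT)$, where $\alpha$ is independent of temperature and, at fine resolution, lies between $0.14$ and $1/2$. The stress correlation decays when the interface changes its orientation, and the barrier for this process lies between $0.14\phi$ and $0.23\phi$. A surface tension that rises on cooling therefore does produce super-Arrhenius behavior. The activation energy is, however, at most half of the assumed one, and it grows with the size of the box.

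## I. INTRODUCTION

Liquid-liquid phase separation has been proposed as a cause of slow dynamics in supercooled liquids. Brickley and Song [1] classified the particles of the Kob-Andersen mixture into two liquids, constructed a binodal, and measured the interface between the domains. They then reduced the Markov network model of Yip and co-workers [2,3] to two basins with shear stresses $\pm\sigma_0$ and obtained

$$
\eta=\frac{\Omega}{k_BT}\,\sigma_0^2\,\nu_0^{-1}\,e^{Q/k_BT},\qquad Q=\phi . \tag{1}
$$

Here $\Omega$ is the volume, $\nu_0$ is a trial frequency, and $\phi$ is the total interfacial free energy.

Neither the reduction to two basins nor the choice $Q=\phi$ was derived. A barrier is the extra free energy needed along the best path between states, and it need not equal the free energy already stored in the interface. Moreover, a viscosity can be dominated by rare, long-lived states. A derivation must therefore control all paths and all metastable morphologies.

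Several related problems have been studied. Transitions between droplets, cylinders and slabs in periodic boxes are well documented [4–6], and relaxation times exponential in the interfacial size are known for the two-dimensional lattice gas [7]. The shapes of least area in a periodic cube have been investigated for decades [8–11], and a complete classification was announced recently [12]. Mountain-pass surfaces at fixed volume have been constructed in a general setting [13]. To our knowledge, these works bound neither the barrier for stress relaxation in three dimensions nor the contribution of arbitrary metastable shapes to the viscosity.

In this study, the Markov network is built on all shapes of the interface. We derive the form of Eq. (1) with $Q=\alpha\phi$, bound $\alpha$ on both sides, and identify the states that carry opposite stresses. The analysis is entirely analytical. It takes two liquids with a surface tension as given and does not test whether the Kob-Andersen mixture separates.

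Section II defines the network. Section III bounds its barriers by means of cross-sectional area profiles. Section IV obtains the viscosity and compares it with Eq. (1), and Section V concludes. Two calculations are given in the appendices.

## II. MARKOV NETWORK OF INTERFACE SHAPES

### A. Free energy and stress

The liquids fill a periodic cube of side $L$, which is taken as the unit of length for shapes. A shape $E$ is the region occupied by the first liquid. Its volume fraction $\chi$ is fixed by the lever rule, and $\chi=1/2$ until Section IV C. Its free energy is $\gamma L^2A(E)$, where $\gamma(T)$ is the surface tension and $A$ is the reduced area. Any set of finite perimeter is allowed. Gradients of profiles are understood in the sense of bounded variation, so that a jump contributes the area of the corresponding wall.

At $\chi=1/2$ one has $A\ge2$, with equality only for slabs bounded by two planes parallel to a face of the box [8–10]. The equilibrium interfacial free energy and its reduced form are

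$$
\phi=2\gamma L^2,\qquad \Lambda=\frac{\gamma L^2}{k_BT}=\frac{\phi}{2k_BT}. \tag{2}
$$

An interface with unit normal $\mathbf n$ contributes $(\gamma/L)\int(\mathbf I-\mathbf{nn})\,dA$ to the stress tensor [14]. We follow the shear component

$$
\sigma=\frac{\sigma_{xx}-\sigma_{zz}}2=\frac{\sigma_0}{2}\int(n_z^2-n_x^2)\,dA,\qquad \sigma_0=\frac{\gamma}{L}. \tag{3}
$$

Slabs normal to $z$, $x$ and $y$ have $\sigma=\sigma_0$, $-\sigma_0$ and $0$. Equal and opposite stresses thus belong to different orientations of the interface. The ordinary viscous stress inside each liquid is not included.

### B. Nodes and transition rates

The distance between two shapes is the volume on which they differ. Fix a small resolution $\delta$ and any cutoff $A_{\max}\ge3$. The nodes are a finite set of shapes with the following properties:

a) The set contains a slab and is invariant under the symmetries of the cube.

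b) Every node has area at most $A_{\max}+\delta$.

c) Every shape with area $A\le A_{\max}$ is within distance $\delta/3$ of a node with area at most $A+\delta$.

Such sets exist because the shapes of bounded area form a compact set. Nodes within distance $\delta$ are joined, with rates

$$
a_{ij}=\nu_0\,e^{-\Lambda\max(A_j-A_i,\,0)}. \tag{4}
$$

A molecular activation energy common to all steps can be included in $\nu_0(T)$. Nodes that cannot be reached from a slab are discarded, and $n$ denotes the number that remain. The rates obey detailed balance with $P_i=e^{-\Lambda A_i}/Z$, where $Z\ge e^{-2\Lambda}$.

The *height* of a path is the largest area along it. By property c), a continuous volume-preserving path of height $H\le A_{\max}$ between two nodes gives a network path of height at most $H+\delta$. In particular, parallel slabs are joined by translation at height at most $2+\delta$.

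Two heights determine the viscosity. The first, $W$, is the least height of a network path between slabs of different orientations. The second, $\Phi_i$, is the least height of a network path from node $i$ to a fixed slab $o$.

## III. AREA PROFILES AND INTERFACIAL BARRIERS

### A. Lower bound on the reorientation barrier

Let $v(z)$ be the area of the section of $E$ at height $z$. A region of area $s$ in the periodic unit square has perimeter at least [15]

$$
J(s)=\min\left\{2\sqrt{\pi s},\;2,\;2\sqrt{\pi(1-s)}\right\}. \tag{5}
$$

This function is concave and symmetric about $1/2$. Slicing the interface gives the standard inequality [11]

$$
A(E)\ge\int_0^1\sqrt{J(v)^2+v'^2}\;dz . \tag{6}
$$

For an interval $I=[s_0,1-s_1]$ containing $1/2$, define

$$
K(I)=\tfrac12\left[J(s_0)+J(s_1)\right].
$$

This quantity is continuous and cannot increase when $I$ is enlarged. Let $R$ be the smallest closed interval containing almost all values of $v$. A slab normal to $z$ has $K(R)=0$, and the other slabs have $K(R)=2$. Physically, $K$ measures the necks that have opened through the two layers.

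Any reorientation path starting from a slab normal to $z$ therefore contains a step $E_1\to E_2$ with

$$
K(R_1)<0.8\le K(R_2).
$$

Since $K(R_1\cap R_2)\ge0.8$, there is an interval $I$ with $R_1\cap R_2\subset I\subset R_1$ and $K(I)=0.8$.

Let $\psi$ be the linear function that agrees with $J$ at the ends of $I$. Such chords also describe the constant-curvature profiles of Ref. [11]. By concavity, $\psi\le J$ on $I$ and $\psi\ge J$ outside it. With $\tilde\psi=\min(\psi,J)$, the Cauchy-Schwarz inequality gives

$$
\sqrt{J^2+v'^2}\ge\tilde\psi+|v'|\sqrt{1-\tilde\psi^2/J^2}.
$$

The periodic profile $v_1$ crosses every interior level of $I$ at least twice, and its mean is $1/2$. Hence

$$
A(E_1)\ge U-\int_0^1(\psi-J)_+\big(v_1(z)\big)\,dz,\qquad
U=\psi(\tfrac12)+2\int_I\sqrt{1-\psi^2/J^2}\;ds, \tag{7}
$$

where $x_+=\max(x,0)$.

Appendix A proves that $U>2.281$ and $|\psi'|\le2.01$ whenever $K(I)=0.8$. It remains to bound the correction in Eq. (7). Because $v_1(z)\in R_1$, its nearest point in $R_2$ lies in $R_1\cap R_2\subset I$. Its distance from $I$ is therefore at most $\Delta(z)=|v_1(z)-v_2(z)|$. Using $|J(s)-J(s')|\le2\sqrt{\pi|s-s'|}$, the integrand is at most $2.01\Delta+2\sqrt{\pi\Delta}$. Since $\int\Delta\,dz\le\delta$, its integral is at most $6\sqrt\delta$, and

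$$
W\ge2.281-6\sqrt\delta . \tag{8}
$$

No symmetry or topology of the intermediate shapes has been assumed.

### B. Upper bound on the reorientation barrier

Appendix B constructs a continuous path of half-volume shapes. It starts at a slab normal to $z$, opens one neck through each layer, and ends at a bicontinuous shape that is unchanged by $x\leftrightarrow z$. Its area stays below $2.456$. Following the mirror image of this path backwards leads to a slab normal to $x$. Thus $W\le2.456+\delta$.

From now on we take $6\sqrt\delta\le10^{-3}$, so that

$$
2.28\le W\le2.46 . \tag{9}
$$

### C. Escape from an arbitrary morphology

We now show that every half-volume shape of area $A$ can be deformed into any slab along a volume-preserving path of height at most $2A-1$. This covers all metastable morphologies without classifying them.

The first stage uses Steiner symmetrization, which replaces the part of $E$ on each vertical line by a centered interval of the same length $h(x,y)$. Brock's continuous version [16] slides the intervals toward the center and merges them when they meet. It preserves volume, is continuous in our distance, respects inclusion, and does not increase area. It acts on each line separately. The version periodic in $x$ and $y$ therefore follows by applying it to a large block of periods and dividing by their number.

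To use it along the periodic direction $z$, choose a plane whose section has area at most $1/2$. Translate this plane to $z=\pm1/2$ and cut the box there. The cut adds at most $1$ to the area. Continuous symmetrization keeps the shape inside $|z|\le1/2$, and gluing the box back cannot add area. The symmetrized shape is thus reached at height at most $A+1$.

The area of the symmetrized shape in the periodic box is

$$
\int_{0<h<1}\sqrt{4+|\nabla h|^2}\;dx\,dy\le A . \tag{10}
$$

Indeed, a line that meets both liquids crosses at least two sheets $z=f_j(x,y)$ of the original interface, and $|\nabla h|\le\sum_j|\nabla f_j|$. Hence $\sum_j\sqrt{1+|\nabla f_j|^2}\ge\sqrt{4+|\nabla h|^2}$.

Repeat the construction along $x$ and $y$. Each symmetrization preserves the previous ones. We arrive, at height at most $A+1\le2A-1$, at a shape $E_*$ of area $A_*\le A$. Its sections normal to each axis are nested and shrink away from the center.

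For this shape define

$$
V_k=\int|n_k|\,dA,\qquad V=\max_kV_k,\qquad k=x,y,z .
$$

The fraction of lines along axis $k$ that meet both liquids is $V_k/2$. By nesting, this is also the length of the range of the section profile $v_k$.

In the second stage, choose the axis with $V_k=V$ and replace $h$ by $(1-t)h+t/2$, with $0\le t\le1$. This preserves volume and ends at a slab. It does not increase $|\nabla h|$, and it adds two sheets over the lines that contained only one liquid. The height of this stage is therefore at most

$$
A_*+2-V . \tag{11}
$$

We claim that

$$
A_*+V\ge3 . \tag{12}
$$

Since $A_*\ge2$, only the case $V<1$ needs proof. Hlawka's inequality for three vectors states that

$$
|\mathbf a+\mathbf b|+|\mathbf b+\mathbf c|+|\mathbf c+\mathbf a|\le|\mathbf a|+|\mathbf b|+|\mathbf c|+|\mathbf a+\mathbf b+\mathbf c| .
$$

Applied to the Cartesian components of $\mathbf n$, it gives $\sum_k\sqrt{1-n_k^2}\le1+\sum_k|n_k|$. The surface integral of $\sqrt{1-n_k^2}$ is the mean perimeter of the sections normal to axis $k$. Therefore

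$$
\sum_k\int_0^1J(v_k)\le A_*+3V . \tag{13}
$$

If $V<1$, each $v_k$ has mean $1/2$ and takes values in some interval $[u,u+\frac12]$ with $0\le u\le\frac12$. Concavity gives

$$
\int_0^1J(v_k)\ge2uJ(u)+(1-2u)J(u+\tfrac12)=2-b(u)-b(\tfrac12-u),
$$

where $b(u)=4u(1-\sqrt{\pi u})_+$. The maximum of $b$ is $16/(27\pi)<0.189$, and $b(u)\le1-\sqrt\pi/2<0.114$ for $u\ge1/4$. One of $u$ and $\frac12-u$ is at least $1/4$, so each integral exceeds $5/3$. Equation (13) then yields $3(A_*+V)\ge5+2A_*\ge9$, which proves Eq. (12).

By Eqs. (11) and (12), the second stage has height at most $2A_*-1\le2A-1$. Any two slabs are joined below $2.456<2A-1$, so the path can be continued to any slab.

On the network it follows that

$$
\Phi_i\le2A_i-1+\delta\qquad\text{for every node } i. \tag{14}
$$

If $2A_i-1\le A_{\max}$, this comes from the path just constructed. Otherwise it follows from property b).

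## IV. TEMPERATURE DEPENDENT VISCOSITY

### A. Green-Kubo integral

The network viscosity is [2,3]

$$
\eta=\frac{\Omega}{k_BT}\int_0^\infty C(t)\,dt,\qquad C(t)=\langle\sigma(0)\sigma(t)\rangle .
$$

Cubic symmetry gives $\langle\sigma\rangle=0$. Expanding in eigenvectors of the reversible rate matrix gives the variational formula

$$
\int_0^\infty C\,dt=\max_f\frac{\langle\sigma f\rangle^2}{D(f)},\qquad
D(f)=\frac{\nu_0}{Z}\sum_{\text{edges}}e^{-\Lambda\max(A_i,A_j)}(f_i-f_j)^2, \tag{15}
$$

where $f$ ranges over nonconstant functions of the node. We estimate it by the standard cut and path methods of metastability theory [17]. All limits below are $\Lambda\to\infty$ on a fixed network.

For a lower bound, let $B_z$ contain the nodes that can be reached from a slab normal to $z$ at height below $W$. Take $f$ to be its indicator. The equilibrium weight concentrates on the slabs, equally among the three orientations, so $\langle\sigma f\rangle\to\sigma_0/3$. Every edge leaving $B_z$ ends at area at least $W$. Thus $D(f)\le n^2\nu_0e^{-\Lambda(W-2)}$, and for large $\Lambda$,

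$$
\int_0^\infty C\,dt\ge\frac{\sigma_0^2}{10\,n^2\nu_0}\,e^{\Lambda(W-2)} . \tag{16}
$$

For an upper bound, join each node $i$ to $o$ by a self-avoiding path of height $\Phi_i$. The Cauchy-Schwarz inequality along this path gives

$$
(f_i-f_o)^2\le nZ\nu_0^{-1}e^{\Lambda\Phi_i}D(f).
$$

Substitution into $\langle\sigma f\rangle=\sum_iP_i\sigma_i(f_i-f_o)$ gives

$$
\int_0^\infty C\,dt\le\frac{n^3}{\nu_0}\max_i\left[\sigma_i^2\,e^{\Lambda(\Phi_i-2A_i+2)}\right]. \tag{17}
$$

The exponential is the product of the Boltzmann factor $e^{-\Lambda(A_i-2)}$ and the escape factor $e^{\Lambda(\Phi_i-A_i)}$. By Eq. (14), it is at most $e^{\Lambda(1+\delta)}$ for every node.

Finally, Cramer's rule shows that $\nu_0\sigma_0^{-2}\int C\,dt$ is a ratio of finite sums of real exponentials in $\Lambda$. It is therefore asymptotic to a single exponential. Combining this fact with Eqs. (9), (16) and (17) gives the main result:

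$$
\boxed{\;\eta=c\,\frac{\Omega}{k_BT}\,\sigma_0^2\,\nu_0^{-1}\exp\!\left(\frac{\alpha\phi}{k_BT}\right)[1+o(1)],\qquad 0.14\le\alpha\le\frac{1+\delta}{2}.\;} \tag{18}
$$

The constants $c>0$ and $\alpha$ depend only on the set of shapes, and not on $T$, $\gamma$ or $L$. The bounds on $\alpha$ hold for every network satisfying properties a)–c).

The interfacial activation energy is thus $Q(T)=2\alpha L^2\gamma(T)$. Whenever the surface tension rises on cooling, $Q$ rises in the same proportion, and the viscosity is super-Arrhenius. The value $\alpha=1$ assumed in Eq. (1) is excluded.

Equation (17) applies to every shear component. Hence the viscosity averaged over shear directions obeys the same two bounds. For the component $\sigma_{xy}$ alone, which vanishes on slabs, only the upper bound is asserted.

### B. Stress relaxation time

The barrier that sets the decay of $C(t)$ can be located more closely. Define

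$$
\alpha_0=\frac{W-2}{2},\qquad 0.14\le\alpha_0\le0.23 . \tag{19}
$$

At the time $t=\nu_0^{-1}e^{q\phi/k_BT}$,

$$
\frac{C(t)}{C(0)}\longrightarrow
\begin{cases}1,&q<\alpha_0,\\[2pt]0,&q>\alpha_0.\end{cases} \tag{20}
$$

To prove this, note that $C(0)\to2\sigma_0^2/3$. Replace $\sigma$ by any fixed observable $w$ that agrees with it on the slabs. Since the other nodes have vanishing weight, the correlation changes by $o(\sigma_0^2)$, uniformly in time.

For $q<\alpha_0$, take $w=\sigma_0(1_{B_z}-1_{B_x})$, with $B_x$ defined like $B_z$. Its correlation $C_w$ is a positive sum of decaying exponentials, so $C_w(t)\ge C_w(0)-tD(w)$. As in Eq. (16), $D(w)\le4n^2\sigma_0^2\nu_0e^{-\Lambda(W-2)}$, and the first limit follows.

For $q>\alpha_0$, take $w=\sigma$ on the slabs and $w=0$ elsewhere. Every slab has $\Phi_i\le W$, so Eq. (17) bounds $\int C_w\,dt$ by $n^3\sigma_0^2\nu_0^{-1}e^{\Lambda(W-2)}$. Monotonicity gives $C_w(t)\le t^{-1}\int C_w\,dt$, and the second limit follows.

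The stress relaxation time therefore has activation energy exactly $\gamma L^2(W-2)$, which lies between $0.14\phi$ and $0.23\phi$. Any excess of $\alpha$ over $\alpha_0$ must come from rare morphologies.

### C. Unequal volume fractions

This subsection alone uses the classification announced in Ref. [12]. It states, in particular, that for $1/\pi<\chi<1-1/\pi$ the least area is $2$ and is attained only by slabs. Throughout this range, Eq. (18) holds with its bounds replaced by

$$
\left(0.14-1.01\,|\chi-\tfrac12|\right)_+\le\alpha\le\frac58+\frac\delta2 . \tag{21}
$$

For the lower bound, use intervals containing $\chi$ in Section III A. The only change in Eq. (7) is that $\psi(\frac12)$ becomes $\psi(\chi)$, which lowers $U$ by at most $2.01|\chi-\frac12|$. The bound $\alpha\ge0$ holds because $\int C\,dt\ge C(0)/(n\nu_0)$, by Eq. (15) with $f=\sigma$.

For the upper bound, label the liquids so that $\chi\le1/2$. The first stage of Section III C is unchanged, and the second stage interpolates $h$ to $\chi$. Since $J(s)\ge8s(1-s)$ and the variance of $v_k$ is at most $V^2/16$,

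$$
\int_0^1J(v_k)\ge8\chi(1-\chi)-\frac{V^2}2>1.735-\frac{V^2}2 .
$$

If $A_*+V<11/4$, then $V<3/4$. The left side of Eq. (13) would exceed $4.36$, while the right side would be below $4.25$. Hence $A_*+V\ge11/4$, and both stages have height at most $2A-3/4$.

To reorient a slab, use the mirror cell of Appendix B. Rotate a plane about the $y$ direction while shifting it to keep the volume fixed. The section of the unit cell has area at most $\sqrt2$, so this path has height at most $2\sqrt2<2A-3/4$. Therefore $\Phi_i\le2A_i-3/4+\delta$, and Eq. (17) gives the upper bound in Eq. (21).

### D. Comparison with the two-state estimate

Reference [1] evaluates the interfacial free energy as $\frac12\Delta P\sum_i\bar a/\kappa_i$, from the pressure difference, the area per particle and the local curvatures. At density $1.12$ and low temperature, the reported fractions of the two liquids are close to $40:60$. Any interface at this composition has free energy at least $2\gamma L^2$. If the reported values are accepted as interfacial free energies, they can therefore be inserted in our upper bound (Table I).

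| $T^*$ | Reported $\phi$ | $\phi/k_BT$ | $\log_{10}e^{\phi/k_BT}$, Eq. (1) | $\log_{10}e^{5\phi/8k_BT}$, Eq. (21) |
|---|---|---|---|---|
| 0.40 | 8.91 | 22.3 | 9.7 | 6.0 |
| 0.38 | 14.46 | 38.1 | 16.5 | 10.3 |
| 0.36 | 18.55 | 51.5 | 22.4 | 14.0 |

*TABLE I. Activation factors evaluated from the data tabulated in Ref. [1]. Prefactors are not compared.*

At $T^*=0.36$, the factor in Eq. (1) exceeds the largest allowed one by more than eight orders of magnitude. At equal volume fractions, the same $\phi$ would give an activation factor of at most $10^{5.2}$ for the stress relaxation time.

The dependence on size also differs. Reference [1] finds its curvature sum to be nearly the same for $N=8000$ and $N=19683$ particles. For a true interfacial free energy this cannot persist, because $2\gamma L^2$ grows as $N^{2/3}$. The reported sum contains canceling terms of both signs, whereas every element of an interface with $\gamma>0$ adds free energy. Equation (18) predicts that $Q$ increases by the factor $(19683/8000)^{2/3}\approx1.82$ between these two sizes.

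## V. CONCLUDING REMARKS

The Markov network of interface shapes gives a derivation of super-Arrhenius viscosity from liquid-liquid phase separation, without a two-state reduction or an assumed barrier. At equal volume fractions, the stress relaxes over a barrier between $0.14\phi$ and $0.23\phi$. Including every metastable morphology cannot raise the activation energy of the viscosity above $\phi/2$, up to the resolution of the network.

The exact values of $\alpha_0$ and $\alpha$, and whether they are equal, are not established. The path of Appendix B passes through a polyhedral version of the Schwarz P surface. The smooth P surface is stable at fixed volume [18] and has area about $2.345$. This suggests that $\alpha_0$ is close to $0.17$, but the suggestion is not a proof. The result is also asymptotic at fixed resolution, and the prefactor $c$ has not been evaluated.

Because the activation energy is proportional to $L^2$, this mechanism does not define a size-independent viscosity. It can be tested against bulk glassy relaxation by changing the box size. At fixed temperature and composition, interfacial control predicts a logarithm of the stress relaxation time that is asymptotically linear in $N^{2/3}$.

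## Appendix A: Estimate of the neck integral

Let $K(I)=0.8$. By the symmetry $s\to1-s$, we may write

$$
J(s_j)=2r_j,\qquad s_j=r_j^2/\pi,\qquad r_0=0.4+d,\qquad r_1=0.4-d,\qquad 0\le d\le0.4 .
$$

The length $\ell=1-s_0-s_1$ lies between $0.7962$ and $0.8982$. The chord has slope $-\lambda$, where $\lambda=4d/\ell\le5.024d\le2.01$. Its central value is

$$
p=\psi(\tfrac12)=0.8+\frac{3.2d^2}{\pi\ell},\qquad 0.8+1.134d^2\le p\le1.005 . \tag{A1}
$$

Define

$$
g(r)=\pi\int_{r^2/\pi}^{1/\pi}\sqrt{1-\frac{r^2}{\pi s}}\;ds=\sqrt{1-r^2}-r^2\operatorname{arccosh}\frac1r\le1 .
$$

The integral term of $U$, including its factor $2$, splits into three parts.

1. For $s_0\le s\le1/\pi$, we have $\psi\le2r_0$. This part is at least $(2/\pi)g(r_0)$.

2. For $u=1-s\in[s_1,1/\pi]$, we have $\psi=2r_1+\lambda(u-s_1)$. Hence
$$
1-\frac{\psi^2}{J^2}=\left(1-\frac{s_1}{u}\right)(1-y),\qquad y=\frac{\lambda(\psi+2r_1)}{4\pi}\le0.4d\,(1.6-2.4d)\le0.107 .
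$$
On this range $\sqrt{1-y}\ge1-0.515y$. This part is at least $(2/\pi)g(r_1)-0.21d+0.314d^2$.

3. The middle interval has width $\omega=1-2/\pi$ and $J=2$. There $\psi\le p+\lambda\omega/2\le1.371$, so $\psi^2/4\le0.47$. Using $\sqrt{1-y}\ge1-0.58y$ on $[0,0.47]$, this part is at least
$$
2\omega\left[1-0.145\left(p^2+\lambda^2\omega^2/12\right)\right]\ge0.7267-0.1054p^2-0.03d^2 .
$$

Equation (A1) gives

$$
p-0.1054p^2\ge0.7325+0.918d^2 . \tag{A2}
$$

To bound $g$, use $g(0)=1$, $g'=-2r\operatorname{arccosh}(1/r)$ and $\operatorname{arccosh}(1/r)\le\ln(2/r)-r^2/4$. Integration yields

$$
g(r)\ge1-\frac{r^2}2-r^2\ln\frac2r+\frac{r^4}8 .
$$

With $x=d/0.4$,

$$
\sum_\pm(1\pm x)^2\ln(1\pm x)=3x^2-\frac{x^4}6-\frac{x^6}{30}-\cdots\ge(4\ln2)\,x^2 .
$$

The inequality holds because all coefficients after the first are negative and the sum equals $4\ln2$ at $x=1$. Consequently,

$$
\sum_jr_j^2\ln\frac2{r_j}\le0.32\ln5+(2\ln5-4\ln2)\,d^2 .
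$$

Also $\sum_jr_j^2=0.32+2d^2$ and $\sum_jr_j^4\ge0.0512+1.92d^2$. Therefore

$$
\frac2\pi\left[g(r_0)+g(r_1)\right]\ge0.8475-0.769d^2 . \tag{A3}
$$

Adding $p$ to the three parts and using Eqs. (A2) and (A3),

$$
U\ge2.3067-0.21d+0.433d^2\ge2.3067-\frac{0.21^2}{4\times0.433}>2.281 .
$$

## Appendix B: A reorientation path

In the cell $[-\frac12,\frac12]^3$, consider the region

$$
t\,[\,p_b(x)+p_b(y)\,]+p_{2/3}(z)<0,\qquad p_b(x)=\max\{-1,\min(1,2x/b)\}. \tag{B1}
$$

Reflect the cell in its faces and rescale by $1/2$ to obtain a shape in the periodic unit cube. If the interface has area $S$ in the cell, then $A=2S$. For all parameters used below, the zero set of Eq. (B1) has no volume. The shapes therefore vary continuously, and they have volume $1/2$ because the left side is odd.

First set $b=1$ and increase $t$ from $0$ to $1/2$. The initial shape is a slab, and $S=\sqrt{1+8t^2/9}<1.106$.

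For larger $t$, put $m=1-1/(2t)$. The interface consists of a central plane piece, four side strips, two horizontal squares, and the vertical walls of two necks. In this order, their areas sum to

$$
\begin{aligned}
S={}&(1+m)\,b\sqrt{(1-m)^2b^2+\tfrac29}+2(1-b)\sqrt{(1-m)^2b^2+\tfrac19}\\
&+\tfrac12(1-b)^2+\tfrac13\left(\sqrt2\,mb+1-b\right).
\end{aligned} \tag{B2}
$$

Follow the three straight segments in Table II, each parametrized by $0\le\xi\le1$. On each segment the square roots are convex in $\xi$, and their multipliers are nonnegative and linear. Replacing the roots by their chords gives a quadratic bound

$$
S\le(1-\xi)S_0+\xi S_1+\mu\,\xi(1-\xi).
$$

| Segment in $(m,b)$ | $S_0$ | $S_1$ | $\mu$ | Bound on $S$ |
|---|---|---|---|---|
| $(0,1)\to(\frac14,1)$ | 1.1056 | 1.2252 | 0.055 | 1.2252 |
| $(\frac14,1)\to(\frac14,\frac23)$ | 1.2252 | 1.2186 | 0.009 | 1.2275 |
| $(\frac14,\frac23)\to(\frac12,\frac23)$ | 1.2186 | 1.2155 | 0.019 | 1.2234 |

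*TABLE II. Coefficients obtained from Eq. (B2), rounded upward.*

Thus $A<2.456$ along the whole path. At its end, $t=1$ and $b=2/3$, so Eq. (B1) is symmetric in $x$, $y$ and $z$, as required in Section III B.

## References

[1] J. Brickley and X. Song, arXiv:2602.16060 (2026).

[2] A. Kushima et al., J. Chem. Phys. **130**, 224504 (2009).

[3] J. Li et al., PLoS ONE **6**, e17909 (2011).

[4] K. Leung and R. K. P. Zia, J. Phys. A **23**, 4593 (1990).

[5] L. G. MacDowell, V. K. Shen, and J. R. Errington, J. Chem. Phys. **125**, 034705 (2006).

[6] S. Prestipino et al., *Shapes of a liquid droplet in a periodic box*, arXiv:1509.02324.

[7] N. Cancrini, F. Cesi, and F. Martinelli, J. Stat. Phys. **95**, 215 (1999).

[8] H. Hadwiger, Monatsh. Math. **76**, 410 (1972).

[9] F. Barthe and B. Maurey, Ann. Inst. H. Poincaré Probab. Statist. **36**, 419 (2000).

[10] E. Acerbi, N. Fusco, and M. Morini, Commun. Math. Phys. **322**, 515 (2013).

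[11] E. Milman, *Isoperimetric inequalities on slabs with applications to cubes and Gaussian slabs*, arXiv:2403.06602.

[12] OpenAI, *The Isoperimetric Conjecture for the Cubic Flat Three-Torus*, preprint (September 2026).

[13] G. R. Chambers and J. Marx-Kuo, arXiv:2509.09098.

[14] G. K. Batchelor, J. Fluid Mech. **41**, 545 (1970).

[15] H. Howards, M. Hutchings, and F. Morgan, Amer. Math. Monthly **106**, 430 (1999).

[16] F. Brock, Math. Nachr. **172**, 25 (1995); Proc. Indian Acad. Sci. Math. Sci. **110**, 157 (2000).

[17] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[18] M. Ross, Differential Geom. Appl. **2**, 179 (1992).
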